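\documentclass[reqno,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand\Var{\operatorname{Var}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\End{\operatorname{End}}
\newcommand\Frob{\mathrm{Frob}}
\newcommand\geo{\mathrm{geo}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\M{\mathcal{M}}

\begin{document}

\title[Factorization functions in short intervals]{Factorization functions in short intervals: a short proof of Rodgers' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodgers evaluated, for large $q$, the variance of the short interval sums of any arithmetic function on $\F_q[T]$ that is determined by factorization type. He deduced his formula from an equidistribution theorem of Katz, to which it is essentially equivalent.

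We give a short proof, with the same range and error term and in all characteristics, which assumes neither that theorem nor any other computation of a monodromy group. The general theory of Grothendieck and Deligne reduces the problem to two elementary facts about the sums $\sum_x\chi(1-xT)$.
\end{abstract}

\maketitle

\section{Historical background and motivation}
\label{sec:history}

Our aim in this paper is to show that a general formula for variance in short intervals follows from very little information about character sums. We first describe where the formula comes from. It is stated as Theorem \ref{thm:main}, and the information we need is in Lemmas \ref{lem:moment} and \ref{lem:padic}.

Let $x$ be random in $[X,2X]$, and let $H=X^\delta$ with $0<\delta<1$. Good and Churchhouse \cite{GoCh} conjectured that the sum of the M\"obius function over $[x,x+H]$ has variance asymptotic to $6H/\pi^2$. For the von Mangoldt function, the prediction of Goldston and Montgomery \cite{GoMo} is $H\log(X/H)$. To pose such questions over $\F_q[T]$ one uses the following notation.
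\begin{itemize}
\item $\M_n$ is the set of the $q^n$ monic polynomials of degree $n$.
\item For $f\in\M_n$ and $0\le h<n$, the short interval $I(f;h)$ consists of the $q^{h+1}$ polynomials $g$ with $\deg(f-g)\le h$.
\item $\Lambda(f)$ is $\deg P$ when $f$ is a positive power of a monic prime $P$, and is $0$ otherwise. Its sum over $\M_n$ is $q^n$.
\item $\Var_{f\in\M_n}$ denotes variance for the uniform measure on $\M_n$.
\end{itemize}

\begin{thm}[Keating--Rudnick \cite{KeRu}]
If $0\le h\le n-5$ are fixed and $q\to\infty$, then
$$
\Var_{f\in\M_n}\Big(\sum_{g\in I(f;h)}\Lambda(g)\Big)\sim (n-h-2)\,q^{h+1}.
$$
\end{thm}

Analogous results followed for other functions, such as the divisor functions \cite{KRRR}, and Rodgers \cite{Ro} united them in one formula involving the characters of the symmetric group. Later treatments by Gorodetsky \cite{Go} and Gorodetsky and Sawin \cite{GoSa} streamline the passage from short intervals to character sums. Hast and Matei \cite{HaMa} obtained upper bounds of the right order geometrically, though not the leading constant.

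Every proof of the formula known to us obtains that constant from an equidistribution theorem for zeros of $L$-functions, namely that of Katz \cite{Ka13} or an extension of it. Much of the difficulty lies in this theorem. It requires a monodromy group to be computed in each characteristic, and then a further study of subfamilies to make the error uniform in the characteristic. In Sawin's extension \cite{Sa18}, which follows Katz's method closely, the group is identified by a theorem of Guralnick and Tiep that depends on the classification of finite simple groups. Below we prove the equidistribution that is needed along with the formula itself, using no classification results and no subfamilies.

\section{Factorization types and the symmetric group}

\begin{dfn}
If $f=P_1^{e_1}\cdots P_k^{e_k}$ with distinct monic primes $P_i$, the \emph{type} of $f$ is the multiset $\{(\deg P_i,e_i)\}$. A \emph{factorization function} is a complex-valued function $a$ of types, regarded for every $q$ as a function of monic polynomials.
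\end{dfn}

The squarefree types of degree $n$, those with all $e_i=1$, are the partitions $\nu\vdash n$. They are therefore also the cycle types in the symmetric group $\mathfrak S_n$. We write $z_\nu$ for the order of the centralizer of a permutation of type $\nu$, so that $z_\nu=\prod_j j^{m_j}m_j!$ if $\nu$ has $m_j$ parts equal to $j$. The irreducible characters $X^\lambda$ of $\mathfrak S_n$ are a basis for the class functions, so there are unique coefficients $\hat a_\lambda$ with
\begin{equation}
\label{eq:fourier}
a(\nu)=\sum_{\lambda\vdash n}\hat a_\lambda X^\lambda(\nu)\qquad\text{for all }\nu\vdash n.
\end{equation}

\section{A statement of the main result}

\subsection{}
The following is Theorem 3.1 of \cite{Ro}.

\begin{thm}[Rodgers]
\label{thm:main}
Let $a$ be a factorization function and let $0\le h\le n-5$. Then for all prime powers $q$,
\begin{equation}
\label{eq:main}
\Var_{f\in\M_n}\Big(\sum_{g\in I(f;h)}a(g)\Big)=q^{h+1}\sum_{\substack{\lambda\vdash n\\ \lambda_1\le n-h-2}}|\hat a_\lambda|^2+O(q^{h+1/2}),
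\end{equation}
with an implied constant depending only on $a$, $n$ and $h$.
\end{thm}

Throughout, $q=p^r$ with $p$ prime, and
$$
m:=n-h-1\ge4,\qquad N:=m-1.
$$
Implied constants may depend on $a$, $n$ and $h$. They depend on $p$ only where we write $O_p$.

\subsection{}
The proof has three parts. In section \ref{sec:basis}, one triangular basis converts character sums into Schur functions of zeros and disposes of repeated prime factors at the same time. In sections \ref{sec:linear} and \ref{sec:schur} we show that these Schur functions are asymptotically orthonormal for fixed $p$, by computing one moment and one $p$-adic valuation. In section \ref{sec:proof}, the dependence on $p$ is removed by looking at the poles of a rational function.

The proof is not elementary. Like Katz's, it uses the trace formula and Deligne's bound for weights. We also quote Weil's theorem, the construction of a sheaf whose stalks give our $L$-functions, and a general bound for Betti numbers. None of these says anything about the size of a monodromy group, and no result of \cite{Ro} is assumed.

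\subsection{}
Several of the ideas are borrowed. The characters are those of Hayes \cite{Ha}, used as in \cite{Go,GoSa}. Proposition \ref{prop:explicit} is a form of Rodgers' explicit formula \cite[Thm.~7.1]{Ro}. For squarefree types, the basis of section \ref{sec:basis} and the varieties of section \ref{sec:proof} are essentially those of Hast and Matei \cite{HaMa}; for the use of Betti number bounds in this family, see also Sawin \cite{Sa20}.

That a fourth moment forces a group to be either finite or large is Larsen's alternative \cite{Ka04}. The use of moments for this family is due to Katz. So is the device of excluding finite monodromy by a sum that is not divisible by $\sqrt p$; see \cite[\S8.14]{Ka90}, and compare \cite{Ka13,Ka17}. The valuation we meet for $p>m$ is the first slope studied by Scholten and Zhu \cite{ScZh}. We claim none of these principles as new. What we add is a direct way of carrying them out for all $p$ and all $m\ge4$, and the reduction of the theorem to fixed $p$.

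\section{Background on $L$-functions and Schur functions}

\subsection{}
Let $G$ be the multiplicative group of polynomials with constant term $1$, taken modulo $T^{m+1}$. It has order $q^m$. For any monic $f$ put
$$
f^*:=T^{\deg f}f(1/T)\in G.
$$
Then $(fg)^*=f^*g^*$. The map $\M_n\to G$ is onto, and its fibres are exactly the intervals $I(f;h)$.

A character $\chi$ of $G$ is \emph{primitive} if it is non-trivial on $1+\F_qT^m$. The imprimitive characters form a subgroup of order $q^{m-1}$. We write $\E_\chi$ for the average over the primitive ones.

For $\chi\ne1$, Weil's theorem (see \cite[Ch.~9]{Ros}) gives
$$
L(u,\chi):=\sum_{f\text{ monic}}\chi(f^*)u^{\deg f}=\det(1-q^{1/2}u\,\Theta_\chi)
$$
for a unitary matrix $\Theta_\chi$ of size at most $N$, and of size exactly $N$ if $\chi$ is primitive. The logarithmic derivative of the Euler product yields
\begin{equation}
\label{eq:weil}
q^{-d/2}\sum_{g\in\M_d}\Lambda(g)\chi(g^*)=-\Tr\Theta_\chi^d.
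\end{equation}

\subsection{}
For fixed $p$ these $L$-functions form an algebraic family. Choose a prime $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Let $U$ be the complement of a coordinate hyperplane in $\mathbb A^m$ over $\F_p$. Let $\pi$ be its \'etale fundamental group, and let $\pi^\geo$ be its geometric fundamental group, which is a normal subgroup of $\pi$.

\begin{prop}[{\cite[\S\S2--3 and Lemma 4.1]{Ka13}}]
\label{prop:family}
There are an $N$-dimensional $\ell$-adic representation $V$ of $\pi$ and, for each $q=p^r$, a bijection between $U(\F_q)$ and the primitive characters of $G$, such that the Frobenius element $\Frob_\chi\in\pi$ at the point corresponding to $\chi$ satisfies
$$
\det(1-u\,\Frob_\chi\mid V)=L(u,\chi).
$$
\end{prop}

\textbf{Remark:} The construction is a standard one. The Artin--Hasse exponential identifies $G$ with the additive group of a product of truncated Witt rings, and the trace form identifies this group with its dual. The characters are thus the points $b$ of an affine space. Pull back the Artin--Schreier--Witt sheaf along $(b,x)\mapsto b\cdot(1-xT)$, the product being taken in the Witt rings, and take $H^1_c$ in the variable $x$. The result is lisse on $U$ because the Swan conductor at $x=\infty$ is constantly $m$ there.

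\medskip
Let $W$ be an $\ell$-adic representation of $\pi$ on which all Frobenius eigenvalues have modulus $1$, and let $W_\geo$ be its space of $\pi^\geo$-coinvariants. The top cohomology $H^{2m}_c(U_{\overline{\F}_p},W)$ is $W_\geo(-m)$. By Deligne's theorem \cite[3.3.4, 3.3.10]{De}, the lower cohomology groups have weights at most $2m-1$. The trace formula therefore gives
\begin{equation}
\label{eq:deligne}
\E_\chi\Tr(\Frob_\chi\mid W)=\Tr(\varphi^r\mid W_\geo)+O_{p,W}(q^{-1/2}),
\end{equation}
where $\varphi$ is the Frobenius element at any point of $U(\F_p)$. The eigenvalues of $\varphi$ lie on the unit circle, so their $r$-th powers tend to $1$ simultaneously along some sequence $r\to\infty$. Hence
\begin{equation}
\label{eq:limsup}
\dim W_\geo=\limsup_{r\to\infty}\big|\E_\chi\Tr(\Frob_\chi\mid W)\big|.
\end{equation}

\subsection{}
We need two classical facts about the Schur functions $s_\lambda$ of the eigenvalues of an $N\times N$ matrix; see \cite[Lectures 4 and 6]{FuHa}. First, $s_\lambda=0$ if $\lambda$ has more than $N$ parts, and the remaining $s_\lambda$ are the characters of pairwise non-isomorphic irreducible representations $V_\lambda$ of $GL(V)$. Second, for $\lambda\vdash n$ with dual partition $\lambda'$,
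\begin{equation}
\label{eq:frobenius}
\sum_{\nu\vdash n}\frac{X^\lambda(\nu)}{z_\nu}\prod_i\big(-\Tr\Theta^{\nu_i}\big)=(-1)^ns_{\lambda'}(\Theta).
\end{equation}
This is Frobenius' formula combined with $X^{\lambda'}=\operatorname{sgn}\cdot X^\lambda$.

\section{A basis for factorization functions, and an explicit formula}
\label{sec:basis}

For a type $t=\{(d_1,e_1),\dots,(d_k,e_k)\}$ of degree $\sum d_ie_i=n$, put $|t|:=\sum d_i$. This is the number of distinct roots of a polynomial of type $t$. For $f\in\M_n$ define
$$
w_t(f):=\sum_{\substack{f=g_1^{e_1}\cdots g_k^{e_k}\\ g_i\in\M_{d_i}}}\Lambda(g_1)\cdots\Lambda(g_k).
$$
In a non-zero term each $g_i$ is a power of a prime factor of $f$. So $w_t(f)$ depends only on the type of $f$, and not on $q$.

\begin{lem}
\label{lem:basis}
On $\M_n$ we have $a=\sum_tc_tw_t$, with coefficients independent of $q$. For a squarefree type $\nu$ the coefficient is $c_\nu=a(\nu)/z_\nu$.
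\end{lem}

\begin{proof}
If $f=\prod g_i^{e_i}$ with prime powers $g_i\in\M_{d_i}$, then $f$ has at most $|t|$ distinct roots. Equality forces the $g_i$ to be distinct primes, so that $f$ has type $t$. Also $w_t$ is positive on type $t$. When types are ordered by $|t|$, the matrix of values of the $w_t$ is therefore triangular and invertible. Finally, the only $w_t$ not vanishing on a squarefree type $\nu$ is $w_\nu$, and its value there is $z_\nu$.
\end{proof}

Write $M(a,\chi):=q^{-n/2}\sum_{f\in\M_n}a(f)\chi(f^*)$.

\begin{prop}
\label{prop:explicit}
If $\chi\ne1$ then $M(a,\chi)=O(1)$. If $\chi$ is primitive and $\chi^2\ne1$, then
$$
M(a,\chi)=(-1)^n\sum_{\substack{\lambda\vdash n\\ \lambda_1\le N}}\hat a_\lambda s_{\lambda'}(\Theta_\chi)+O(q^{-1/2}).
$$
\end{prop}

\begin{proof}
The sum $M(w_t,\chi)$ is the product over $(d,e)\in t$ of the factors
$$
q^{-de/2}\sum_{g\in\M_d}\Lambda(g)\chi^e(g^*).
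$$
For $e=1$ the factor is $-\Tr\Theta_\chi^d$. For $e\ge2$ its modulus is trivially at most $q^{d-de/2}\le1$. This proves the first claim.

If $\chi^2\ne1$, every factor with $e\ge2$ is $O(q^{-1/2})$: use \eqref{eq:weil} when $e=2$ and the trivial bound when $e\ge3$. So by Lemma \ref{lem:basis},
$$
M(a,\chi)=\sum_{\nu\vdash n}\frac{a(\nu)}{z_\nu}\prod_i\big(-\Tr\Theta_\chi^{\nu_i}\big)+O(q^{-1/2}).
$$
Now apply \eqref{eq:fourier} and \eqref{eq:frobenius}, noting that $\lambda'$ has $\lambda_1$ parts.
\end{proof}

\section{Character sums over linear polynomials}
\label{sec:linear}

The rest of the arithmetic input concerns only the case $d=1$ of \eqref{eq:weil}, that is, the sum
$$
S(\chi):=\sum_{x\in\F_q}\chi(1-xT)=-q^{1/2}\Tr\Theta_\chi.
$$
We use the first expression to define $S(\chi)$ for $\chi=1$ as well.

\begin{lem}
\label{lem:moment}
We have $\E_\chi\big(|S(\chi)|^2/q-1\big)^2=1-1/q$.
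\end{lem}

\begin{proof}
The quantity $|S(\chi)|^2-q$ is the sum of $\chi$ over the $q^2-q$ elements
$$
\frac{1-xT}{1-yT}=1+(y-x)T+y(y-x)T^2+\cdots\qquad(x\ne y).
$$
These are distinct modulo $T^3$, hence distinct both in $G$ and in $G/(1+\F_qT^m)$. By Parseval's identity, the mean square of $|S(\chi)|^2-q$ is $q^2-q$ over all characters and also over the imprimitive ones. It is therefore $q^2-q$ over the primitive ones.
\end{proof}

\begin{lem}
\label{lem:padic}
For $q=p$ there is a primitive $\chi$ such that $|S(\chi)|^2/p$ is not an algebraic integer.
\end{lem}

\begin{proof}
Let $v$ be the $p$-adic valuation, with $v(p)=1$, on the field generated by the $p$-power roots of unity. It is unique, and so invariant under complex conjugation. It therefore suffices to find a primitive $\chi$ with $v(S(\chi))<1/2$. Recall that $v(\zeta-1)=1/(p^{k-1}(p-1))$ if $\zeta$ has order $p^k>1$.

\emph{Suppose $p\le m$.} Let $\kappa=p$ if $p$ is odd, and $\kappa=4$ if $p=2$. Then $(1+T)^\kappa=1+T^\kappa\ne1$ in $G$. A group is never the union of two proper subgroups, so some primitive $\chi$ has $\chi(1+T)^\kappa\ne1$. The values $\chi(1-xT)$ then generate a cyclic group $\langle\zeta\rangle$ of order $p^k$ with $p^{k-1}\ge\kappa\ge3$. Write $\chi(1-xT)=\zeta^{b_x}$ with $b_x\ge0$, so that $S(\chi)=Q(\zeta)$ for
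$$
Q(Y):=\sum_{x\in\F_p}Y^{b_x}=\sum_{j\ge0}Q_j\,(Y-1)^j,\qquad Q_j\in\mathbb Z.
$$
Of the $p$ exponents, $b_0$ is divisible by $p$ and at least one is not. Hence $Q$ is non-zero in $\F_p[Y]/(Y^p-1)=\F_p[Y]/(Y-1)^p$, and the least $j$ with $p\nmid Q_j$ is at most $p-1$. At $Y=\zeta$ the $j$-th term has valuation $j\,v(\zeta-1)\le1/3$, and every other term has larger valuation. So $v(S(\chi))\le1/3$.

\emph{Suppose $p>m$.} Define homomorphisms $\rho_1,\dots,\rho_m:G\to\F_p$ by
$$
-T\gamma'(T)/\gamma(T)\equiv\sum_{j=1}^m\rho_j(\gamma)T^j\pmod{T^{m+1}},
$$
and put $\psi_j=\zeta^{\rho_j}$, where now $\zeta$ has order $p$. Then $\psi_j(1-xT)=\zeta^{x^j}$, and $\psi_j$ is primitive exactly when $j=m$. Write $p-1=km+d$ with $1\le d\le m$. Since $m\ge4$ and $p\ge5$,
\begin{equation}
\label{eq:half}
k+1\le\frac{p+2}4<\frac{p-1}2.
\end{equation}
Consider
$$
R:=\sum_{x\in\F_p}\zeta^{x^m}\big(\zeta^{x^m}-1\big)^k\big(\zeta^{x^d}-1\big).
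$$
As $(\zeta^b-1)/(\zeta-1)\equiv b$ modulo $\zeta-1$, we have
$$
\frac R{(\zeta-1)^{k+1}}\equiv\sum_{x\in\F_p}x^{p-1}\equiv-1\pmod{\zeta-1}.
$$
Thus $v(R)=(k+1)/(p-1)<1/2$. On expanding the product, $R$ is an integer combination of the sums $S(\psi_m^i)$ and $S(\psi_m^i\psi_d)$ with $1\le i\le k+1$. All these characters are primitive, because $k+2<p$, and at least one of the sums has valuation less than $1/2$.
\end{proof}

\section{Orthogonality for Schur functions of zeros}
\label{sec:schur}

\subsection{}
The two lemmas determine the monodromy group. The conclusion is Katz's \cite[Thm.~5.1]{Ka13}.

\begin{prop}
\label{prop:monodromy}
The Zariski closure $K$ of the image of $\pi^\geo$ in $PGL(V)$ is all of $PGL(V)$.
\end{prop}

\begin{proof}
Let $A$ be the Lie algebra of $PGL(V)$, on which $\pi$ acts by conjugation. If $\alpha_1,\dots,\alpha_N$ are the eigenvalues of $\Theta_\chi$, then those of $\Frob_\chi$ on $A$ are the ratios $\alpha_i/\alpha_j$ for $i\ne j$, together with $1$ taken $N-1$ times. Their sum is $|S(\chi)|^2/q-1$.

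Let $A'\subseteq A$ be any $\pi$-stable subspace, and put $B=A'\oplus A/A'$. The trace of $\Frob_\chi$ on $\End(B)$ is $(|S(\chi)|^2/q-1)^2$. By Lemma \ref{lem:moment} and \eqref{eq:limsup}, the $\pi^\geo$-coinvariants of $\End(B)$ have dimension $1$. So do the invariants, since $\End(B)$ is self-dual. That is, only scalars commute with $\pi^\geo$ on $B$. We draw two conclusions.
\begin{enumerate}
\item Only scalars commute with $K$ on $A$. (Take $A'=0$.)
\item The only $\pi$-stable subspaces of $A$ are $0$ and $A$. (The projection of $B$ onto $A'$ must be a scalar.)
\end{enumerate}

The image of $\pi$ normalizes $K$, so the Lie algebra of $K$ is $\pi$-stable. By (2), either $K=PGL(V)$ or $K$ is finite.

Suppose $K$ is finite, and take $\chi$ as in Lemma \ref{lem:padic}. Since $\Frob_\chi$ normalizes $K$, some positive power of it centralizes $K$. By (1) this power acts on $A$ as a scalar, which must be $1$ because $1$ is an eigenvalue. So every $\alpha_i/\alpha_j$ is a root of unity, and $|S(\chi)|^2/p=\sum_{i,j}\alpha_i/\alpha_j$ is an algebraic integer. This contradicts the choice of $\chi$.
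\end{proof}

\subsection{}
Orthogonality is now a consequence of Schur's lemma.

\begin{cor}
\label{cor:ortho}
If $\lambda,\nu\vdash n$ have at most $N$ parts, then
$$
\E_\chi\,s_\lambda(\Theta_\chi)\overline{s_\nu(\Theta_\chi)}=\delta_{\lambda\nu}+O_p(q^{-1/2}).
$$
\end{cor}

\begin{proof}
Scalars act trivially on $W=V_\lambda\otimes V_\nu^\vee$, so $\pi$ acts on $W$ through $PGL(V)$, and $\Frob_\chi$ has trace $s_\lambda(\Theta_\chi)\overline{s_\nu(\Theta_\chi)}$. By Proposition \ref{prop:monodromy}, $W_\geo$ is the space of coinvariants of $PGL(V)$. It has dimension $\delta_{\lambda\nu}$, and $\varphi$ acts trivially on it. Apply \eqref{eq:deligne}.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $\mathcal V(q)$ be the variance in \eqref{eq:main}, and let $\Delta(q)$ be the difference between it and the main term.

\medskip
\emph{\textbf{Step 1:}} We prove the theorem in fixed characteristic. The intervals are the fibres of $\M_n\to G$, so $\mathcal V(q)$ is the variance of the function $\gamma\mapsto\sum_{f\in\M_n,\,f^*=\gamma}a(f)$ on $G$. Since $n-m=h+1$, Parseval's identity gives
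$$
\mathcal V(q)=q^{h+1}\cdot\frac1{q^m}\sum_{\chi\ne1}|M(a,\chi)|^2.
$$
There are $q^{m-1}$ imprimitive characters. At most $q^{m-1}$ characters satisfy $\chi^2=1$, because the subgroup of squares in $G$ contains the $q$ distinct elements $(1+cT)^2$. Proposition \ref{prop:explicit} and the boundedness of the $s_{\lambda'}(\Theta_\chi)$ therefore give
$$
\frac{\mathcal V(q)}{q^{h+1}}=\E_\chi\Big|\sum_{\substack{\lambda\vdash n\\ \lambda_1\le N}}\hat a_\lambda s_{\lambda'}(\Theta_\chi)\Big|^2+O(q^{-1/2}).
$$
As $N=n-h-2$, Corollary \ref{cor:ortho} shows that
\begin{equation}
\label{eq:fixedp}
\Delta(q)=O_p(q^{h+1/2}).
\end{equation}

\medskip
\emph{\textbf{Step 2:}} We show that for each $p$ there is a finite expansion
\begin{equation}
\label{eq:powersum}
\Delta(p^r)=\sum_j\eta_j\beta_j^r\quad\text{for all }r\ge1,\qquad\text{with }\sum_j|\eta_j|\le C,
\end{equation}
where $\eta_j,\beta_j\in\mathbb C$ and $C$ does not depend on $p$. We have
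$$
\mathcal V(q)=q^{-m}\sum_{\substack{f,g\in\M_n\\ f^*=g^*}}a(f)\overline{a(g)}-q^{-2m}\Big|\sum_{f\in\M_n}a(f)\Big|^2.
$$
Expand $a$ by Lemma \ref{lem:basis}. Since $\sum_fw_t(f)=q^{|t|}$, it is enough to find an expansion of the form \eqref{eq:powersum} for each sum $J=\sum_{f^*=g^*}w_t(f)w_{t'}(g)$.

Write $t=\{(d_i,e_i)\}$ and $t'=\{(d_i',e_i')\}$. Let $Z$ be the affine variety over $\F_p$ defined by
$$
\prod_i\prod_{j\bmod d_i}(1-x_{ij}T)^{e_i}\equiv\prod_i\prod_{j\bmod d_i'}(1-y_{ij}T)^{e_i'}\pmod{T^{m+1}}.
$$
Let $F$ be its $p$-power Frobenius map, and let $\sigma$ be the automorphism which increases each index $j$ by one. For $g\in\M_d$, the number of $x\in\F_{q^d}$ with $g=\prod_{j\bmod d}(T-x^{q^j})$ is $\Lambda(g)$. Hence $J$ is the number of fixed points of $\sigma^{-1}F^r$ on $Z(\overline{\F}_p)$. This map is the Frobenius of a twisted form of $Z$ over $\F_q$, so the trace formula applies to it (see \cite[\S3]{DeLu}):
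$$
J=\sum_i(-1)^i\Tr\big(\sigma^{-1}F^r\mid H^i_c(Z_{\overline{\F}_p},\overline{\mathbb Q}_\ell)\big).
$$
The operators $\sigma$ and $F$ commute, and $\sigma$ has finite order. Triangularizing them together gives $J=\sum_j\eta_j\beta_j^r$, with $|\eta_j|=1$ and with $\sum_i\dim H^i_c$ terms. For an affine variety, this sum of Betti numbers is bounded in terms of the number of variables and the number and degrees of the equations, independently of the characteristic \cite{Ka01}. Here there are at most $2n$ variables and $m$ equations of degree at most $m$. This proves \eqref{eq:powersum}.

\medskip
\emph{\textbf{Step 3:}} We compare the first two steps. After collecting terms in \eqref{eq:powersum}, we may assume that the $\beta_j$ are distinct and that all $\eta_j\beta_j\ne0$. Then
$$
\sum_{r\ge1}\Delta(p^r)u^r=\sum_j\frac{\eta_j\beta_ju}{1-\beta_ju}
$$
has a pole at every $1/\beta_j$. By \eqref{eq:fixedp} the series converges for $|u|<p^{-h-1/2}$, so $|\beta_j|\le p^{h+1/2}$ for all $j$. Now \eqref{eq:powersum} gives $|\Delta(q)|\le Cq^{h+1/2}$ for every prime power $q$, which is the theorem. \qed

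\medskip
\textbf{Remark:} Outside Lemma \ref{lem:padic} we used only $m\ge3$. When $m=3$, the first case of that lemma still covers $p=3$. The second covers $p\ge7$, with $k+1\le(p+1)/3<(p-1)/2$ in place of \eqref{eq:half}. So \eqref{eq:main} also holds for $h=n-4$ in characteristics other than $2$ and $5$. These are the same two exceptions as in \cite{Ka13}.

\end{document}
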